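\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Di}{\lozenge}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Logg}{\Log_{>1}}
\newcommand{\Logl}{\Log_{<1}}
\newcommand{\Loge}{\Log_{=1}}
\newcommand{\Logs}{\Log_{\ast 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Short proofs for the distance logics of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agnew, Gutierrez-Hougardy, Harding, Shapirovsky and West proved that each of the
modalities ``at distance more than 1'', ``less than 1'' and ``exactly 1'' detects
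the dimension of $\R^n$, and that for the first two the logic of $\Q$ is a proper
part of the logic of $\R$. We give short proofs. For all three modalities,
dimension is detected by one linear dependence and one regular simplex. For all
three, the inclusion between the logics of $\Q$ and $\R$ comes from a single
isomorphism of frames. We also shorten the proof that the farness logic of $\R$
lacks the finite model property, and confirm the authors' conjecture that the
constant distance logics form an anti-chain.
\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric space. Since McKinsey and Tarski \cite{MT}, such a space
has been used to interpret modal formulas by reading $\Di$ as closure. A second
tradition reads $\Di$ through the metric itself; see \cite{KSSWZ,WZ} for logics of
the class of all metric spaces and \cite{HS} for recent work on connected ones.
For $\ast\in\{>,<,=\}$, let $R_{\ast1}$ relate $x$ to $y$ when $d(x,y)\ast 1$, and
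let $\Logs(X)$ be the modal logic of the frame $(X,R_{\ast1})$. Following Agnew,
Gutierrez-Hougardy, Harding, Shapirovsky and West \cite{A}, we call $\Logg(X)$,
$\Logl(X)$ and $\Loge(X)$ the \emph{farness}, \emph{nearness} and \emph{constant
distance} logics of $X$. The main results of \cite{A} are these.

\begin{itemize}
\item[(A)] If $1\le n<m$, then $\Logs(\R^n)\not\subseteq\Logs(\R^m)$ for each
$\ast$. The nearness logics decrease with the dimension, and the constant distance
logics include an infinite anti-chain.
\item[(B)] $\Logs(\Q)\subseteq\Logs(\R)$ for each $\ast$. The inclusion is proper
for farness and nearness, and is an equality for constant distance.
\item[(C)] $\Logg(\R)$ lacks the finite model property and has no axiomatization in
finitely many variables.
\end{itemize}

We prove all of these without assuming any result of \cite{A}. Apart from textbook
modal logic and elementary analysis, the only theorem we quote is Cantor's on
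countable dense orders.

The proof of (A) in \cite{A} uses maximal anti-cliques and Helly's theorem, two
sequences of packing numbers, and the unboundedness of the chromatic numbers of
spheres. Here the three non-containments come from one elementary lemma, with
explicit formulas in $n+2$ variables. A projection argument replaces the chromatic
numbers and gives more: any two of the logics $\Loge(\R^n)$ are incomparable, as
was conjectured in \cite[Section~3.3]{A}.

The greatest saving is in (B), which has the longest proofs in \cite{A}. There,
farness needs a perturbation of the valuation and a partition into dense sets,
while nearness needs a separate argument in ten claims. The latter passes to a
countable submodel and applies Cantor's theorem to many short intervals
independently. The resulting map need not preserve nearness, and most of the work
goes into compensating for this. We close the countable submodel under
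$x\mapsto x\pm1$, apply Cantor's theorem once, and repeat the map with period~1.
This gives an isomorphism of frames for all three relations, so nothing remains to
be compensated for.

Section~2 fixes notation. Section~3 proves (A) and the anti-chain conjecture, in
Theorems~\ref{thm:dim} and~\ref{thm:antichain}. Section~4 proves (B), in
Theorems~\ref{thm:QR} and~\ref{thm:strict}. Section~5 proves (C), and Section~6
sums up. Borrowed ideas are credited where they are used.

\section{Preliminaries}

Our reference for modal logic is \cite{BRV}. In a frame $(X,R)$ with a valuation
$v$, the formula $\Di\psi$ is true at $x$ if $\psi$ is true at some $y$ with
$x\,R\,y$, and $\Box$ abbreviates $\neg\Di\neg$. When $v$ is fixed we identify a
formula with the set of points where it is true. The iterate $\Di^k$ is the
modality of $R^k$. Validity passes to generated subframes and to images under
surjective p-morphisms. A logic has the \emph{finite model property} if it contains
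every formula valid in all of its finite frames.

For farness on $\R^n$ or $\Q$, the relation $R^2$ is universal, so $\Di^2$ means
``somewhere'' and $\Box^2$ means ``everywhere''. For the other two relations we use
the following.

\begin{lemma}\label{lem:paths}
Let $R$ be $R_{<1}$ or $R_{=1}$ on $\R^n$, and let $k>0$ be even. If $x\,R^k\,y$,
then $|x-y|\le k$. Conversely, if $|x-y|<k$, then $x\,R^k\,y$, provided that for
$R_{=1}$ on the line we also assume $x-y\in2\Z$.
\end{lemma}

\begin{proof}
The first statement is the triangle inequality. For $R_{<1}$, cut the segment from
$x$ to $y$ into $k$ equal parts. For $R_{=1}$ with $n\ge2$, cut it into $k/2$ equal
parts; each has length less than 2, so its ends are at distance 1 from a common
point. For $R_{=1}$ on the line, walk from $x$ to $y$ and use up the remaining
steps by going back and forth.
\end{proof}

\section{Distinguishing logics of $\R^n$}

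Fix $1\le n<m$ and put $\eps=1/(n+1)$. In Sections~3.1 and~3.2 the indices $i,j$
range over $\{0,\dots,n+1\}$. In each of these subsections, the first part of the
next lemma makes a formula valid in $\R^n$ and the second part refutes it in
$\R^m$. The first part is Radon's lemma \cite{Radon}.

\begin{lemma}\label{lem:geom}
\leavevmode
\begin{enumerate}
\item[(1)] For any $x_0,\dots,x_{n+1}\in\R^n$ there are disjoint sets of indices
$I,J$ and a point $z$ in the convex hulls of both $\{x_i\mid i\in I\}$ and
$\{x_j\mid j\in J\}$.
\item[(2)] There are unit vectors $u_0,\dots,u_{n+1}\in\R^m$ with $\sum_i u_i=0$
and $\ip{u_i}{u_j}=-\eps$ for $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $n+2$ vectors $(x_i,1)\in\R^{n+1}$ satisfy a non-trivial relation
$\sum_i c_i(x_i,1)=0$. Let $I=\{i\mid c_i>0\}$ and $J=\{j\mid c_j<0\}$. As
$\sum_i c_i=0$, we may scale so that $\sum_I c_i=\sum_J(-c_j)=1$. Take
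$z=\sum_I c_ix_i=\sum_J(-c_j)x_j$.

(2) Subtract from the standard basis vectors of $\R^{n+2}$ their centroid, and
normalize. The resulting vectors have the stated properties and span a space of
dimension $n+1\le m$.
\end{proof}

\subsection{Farness logics}

As in \cite{A}, we express a Helly property. There is no need to single out maximal
anti-cliques, because for farness \emph{every} set $\Box p$ is convex: it is the
intersection of the closed unit balls centered at the points outside $p$. Let
\[
\alpha_n\;=\;\bigwedge_i\Di^2\bigwedge_{j\ne i}\Box p_j\;\to\;
\Di^2\bigwedge_j\Box p_j .
\]

\begin{proposition}\label{prp:far}
For farness, $\alpha_n$ is valid in $\R^n$ and not in $\R^m$.
\end{proposition}

\begin{proof}
In $\R^n$, the premise gives points $x_i$ with $x_i\in\Box p_j$ for all $j\ne i$.
Take $I,J,z$ from Lemma~\ref{lem:geom}(1). Each index $j$ is missing from $I$ or
from $J$, so $z\in\Box p_j$ by convexity. Hence the conclusion holds.

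In $\R^m$, put $\rho=(1-\eps^2)^{-1/2}>1$ and $v(p_j)=\R^m\setminus\{\rho u_j\}$,
so that $\Box p_j$ is the closed unit ball about $\rho u_j$. The premise is
witnessed by the points $-\rho\eps u_i$, since
$|\rho\eps u_i+\rho u_j|^2=\rho^2(1-\eps^2)=1$ for $j\ne i$. But $\sum_j u_j=0$,
so any $z$ has $\ip{z}{u_j}\le0$ for some $j$, and then $|z-\rho u_j|\ge\rho>1$.
Hence the conclusion fails.
\end{proof}

\subsection{Nearness logics and logics of fixed distance}

We use a formula of the shape introduced in \cite[Section~3.2]{A}, but with two
radii. They are chosen so that the only obstruction needed is the classical one
that $\R^n$ does not contain $n+2$ vectors at pairwise obtuse angles
(cf.\ \cite{Rankin}). Take even integers $a,b>0$ with $2<(b/a)^2<2+2\eps$, and let
\[
\beta_n\;=\;\neg\bigwedge_i\Di^a\Big(p_i\wedge\bigwedge_{j\ne i}\neg\Di^b p_j\Big).
\]

\begin{proposition}\label{prp:near}
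For nearness and for constant distance, $\beta_n$ is valid in $\R^n$ and not in
$\R^m$.
\end{proposition}

\begin{proof}
Suppose $\beta_n$ fails at a point of $\R^n$, which we may take to be $0$. Then
there are points $x_i$ such that $0\,R^a\,x_i$, while $x_i\,R^b\,x_j$ fails for
$i\ne j$. For $R_{=1}$ on the line, the $x_i$ are even integers. So in all cases
Lemma~\ref{lem:paths} gives $|x_i|\le a$ and $|x_i-x_j|\ge b$, whence
$2\ip{x_i}{x_j}\le2a^2-b^2<0$ for $i\neq j$. For $I,J,z$ as in
Lemma~\ref{lem:geom}(1), the number $\ip{z}{z}$ is a convex combination of the
$\ip{x_i}{x_j}$ with $i\in I$ and $j\in J$. So it is negative, which is absurd.

In $\R^m$, choose $0<r<a$ with $r^2(2+2\eps)>b^2$ and set $v(p_i)=\{ru_i\}$. These
points are at distance less than $a$ from $0$ and more than $b$ from each other.
Since $m\ge2$, Lemma~\ref{lem:paths} shows that $\beta_n$ fails at $0$.
\end{proof}

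The coordinate projection $\R^m\to\R^n$ maps each open unit ball onto the open unit
ball about the image of its center. So, as noted in \cite{A}, it is a surjective
p-morphism for nearness. With Propositions~\ref{prp:far} and~\ref{prp:near}, this
gives the following.

\begin{theorem}\label{thm:dim}
If $1\le n<m$, then $\Logs(\R^n)\not\subseteq\Logs(\R^m)$ for each
$\ast\in\{>,<,=\}$, and $\Logl(\R^m)\subsetneq\Logl(\R^n)$. In particular, for each
modality the logics of the spaces $\R^n$ are pairwise distinct.
\end{theorem}

\subsection{The anti-chain of constant distance logics}

Here $\Di$ is the modality of $R_{=1}$. Call unit vectors $y,z$ \emph{linked} if
some unit vector $w$ is at distance 1 from both, that is,
$\ip{w}{y}=\ip{w}{z}=\frac12$. Then
\begin{equation}\label{eq:linked}
\text{$y,z$ are linked}\ \Longrightarrow\ \ip{y}{z}\ge-\tfrac12,
\qquad\text{and the converse holds in dimension $\ge3$.}
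\end{equation}
Indeed, the inequality says that $|y+z|\ge1$, which follows from $\ip{w}{y+z}=1$.
For the converse, add to $(y+z)/|y+z|^2$ a vector orthogonal to $y$ and $z$ so as
to obtain a unit vector $w$.

\begin{theorem}\label{thm:antichain}
The logics $\Loge(\R^n)$, $n\ge1$, are pairwise incomparable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dim}, it remains to find, for $n<m$, a formula valid in $\R^m$
and not in $\R^n$. For $n=1$ and $m=2$, the formula $\Di p\to\Di^2p$ of \cite{A}
works, by Lemma~\ref{lem:paths}. So let $m\ge3$.

The open caps $\{z\mid\ip{y}{z}<-\frac12\}$, for unit vectors $y$, cover the unit
sphere of $\R^n$. By compactness, finitely many of them do. Let $k$ be the least
number needed, and put
\[
\gamma\;=\;q\wedge\bigwedge_{i=1}^k\Di p_i\;\to\;
\Di\bigwedge_{i=1}^k\Di(\Di q\wedge\Di p_i).
\]
If $y_1,\dots,y_k$ give such a cover, set $v(q)=\{0\}$ and $v(p_i)=\{y_i\}$. At $0$
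the premise is true, while the conclusion asks for a unit vector linked to every
$y_i$. By \eqref{eq:linked} there is none, so $\gamma$ fails in $\R^n$.

Now suppose the premise is true at a point of $\R^m$, say $0$, with witnesses
$y_i\in v(p_i)$. Choose an $n$-dimensional subspace $H$ orthogonal to $y_k$. For
$i<k$, write the orthogonal projection of $y_i$ to $H$ as $t_iy_i'$, with
$0\le t_i\le1$ and $y_i'$ a unit vector of $H$. By minimality of $k$, some unit
vector $z\in H$ has $\ip{y_i'}{z}\ge-\frac12$ for all $i<k$. Then
$\ip{y_i}{z}=t_i\ip{y_i'}{z}\ge-\frac12$ for $i<k$, and $\ip{y_k}{z}=0$. By
\eqref{eq:linked}, $z$ is linked to every $y_i$, so it witnesses the conclusion.
\end{proof}

\section{Comparing the logics for $\R$ and $\Q$}

\subsection{The inclusion}

The three relations on the line are determined by the order and the map
$x\mapsto x+1$, so it is enough to preserve these. We use Cantor's theorem that any
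two non-empty countable dense linear orders without endpoints are isomorphic.

\begin{theorem}\label{thm:QR}
$\Logs(\Q)\subseteq\Logs(\R)$ for each $\ast\in\{>,<,=\}$.
\end{theorem}

\begin{proof}
Let $\phi$ be true at $x_0\in\R$ under a valuation $v$. We show that $\phi$ is
satisfiable in $\Q$.

Put $U_0=\Q\cup\{x_0\}$. Form $U_{k+1}$ from $U_k$ by adding, for each $x\in U_k$,
the points $x\pm1$ and one witness for each formula $\Di\psi$ true at $x$. The
union $U$ of the $U_k$ is countable. Since $U$ contains witnesses, induction on
formulas shows that restricting the model to $U$ changes no truth value at points
of $U$. So $\phi$ is satisfiable in $(U,R_{\ast1})$.

As $\Q\subseteq U$, Cantor's theorem gives an order-isomorphism
$g\colon U\cap(0,1)\to\Q\cap(0,1)$. Put $g(0)=0$, and $g(x+k)=g(x)+k$ for
$x\in U\cap[0,1)$ and $k\in\Z$. Since $U+\Z=U$, this defines an order-isomorphism
$g\colon U\to\Q$ with $g(x+1)=g(x)+1$. For $x\le y$ in $U$,
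\[
|y-x|\ast1\iff y\ast(x+1)\iff g(y)\ast(g(x)+1)\iff|g(y)-g(x)|\ast1 .
\]
So $g$ is an isomorphism from $(U,R_{\ast1})$ onto $(\Q,R_{\ast1})$, and $\phi$ is
satisfiable in $\Q$.
\end{proof}

\begin{remark}
The construction of $U$ is the usual L\"owenheim--Skolem argument. That argument and
Cantor's theorem appear in \cite[Section~4.2]{A}, and periodic order-automorphisms
of $\R$ appear in \cite[Section~4.1]{A}. Keeping only integer parts and the order
of fractional parts is also familiar from timed automata \cite{AD}. What shortens
the proof is making $U$ invariant under integer shifts, so that these tools can be
used together.
\end{remark}

\subsection{When the inclusion is proper}

As in \cite{A}, the difference between $\R$ and $\Q$ is connectedness. One scheme,
akin to Shehtman's connectedness axiom \cite{Sh}, serves for both farness and
nearness.

\begin{theorem}\label{thm:strict}
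$\Logg(\Q)\subsetneq\Logg(\R)$, $\ \Logl(\Q)\subsetneq\Logl(\R)$, and
$\Loge(\Q)=\Loge(\R)$.
\end{theorem}

\begin{proof}
The inclusions are Theorem~\ref{thm:QR}. For constant distance, $\Q$ is a generated
subframe of $\R$, which gives equality.

Let $\blacksquare\psi$ stand for $\Box\psi$ in the case of nearness, and for
$\Box^2(\Box r\to\psi)$ in the case of farness. At a point $x\in\R$, it says that
$\psi$ holds throughout an interval, namely $(x-1,x+1)$ or the convex set $\Box r$.
Consider
\[
\delta\;=\;\blacksquare(\Box p\leftrightarrow\Di q)\;\to\;
\blacksquare\Box p\vee\blacksquare\neg\Box p .
\]
For both relations, $\Di q$ is open and $\Box p$ is closed. So the premise makes the
trace of $\Box p$ on the interval relatively open and closed. Intervals are
connected, and thus $\delta$ is valid in $\R$.

Now work in $\Q$, reading all intervals in $\Q$, and fix an irrational $\xi$
between $0$ and $1$. For nearness, let $v(p)=(\xi-1,\infty)$ and
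$v(q)=(\xi+1,\infty)$. Then $\Box p=\Di q=(\xi,\infty)$. For farness, let
$v(p)=\Q\setminus[1,\xi+1)$, $v(q)=(\xi-1,0]$ and $v(r)=\Q\setminus\{0,1\}$. Then
$\Box r=[0,1]$, and both $\Box p$ and $\Di q$ meet $[0,1]$ in $(\xi,1]$. In each
case $\delta$ fails at $0$.
\end{proof}

\section{Further properties of the farness logic of $\R$}

In this section $\Di$ is the farness modality and $L=\Logg(\R)$.

\subsection{Lack of finite axiomatization}

The argument in \cite[Section~5.1]{A}, which uses a method from \cite{MSS}, is
already short. We claim no improvement, and give it in self-contained form so that
(C) is proved in full.

\begin{proposition}
$L$ has no axiomatization in finitely many variables.
\end{proposition}

\begin{proof}
Let $m\ge1$, $N=2^m+1$, and $F=(\{1,\dots,N\},\ne)$. The formula
$\bigwedge_{i=1}^N\Di^2p_i\to\Di\bigwedge_{i=1}^N\Di p_i$ is in $L$, since some
real is far from any finitely many given ones. It fails in $F$ when $p_i$ is true
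just at $i$. So it suffices to show that $F$ validates every member of $L$ in the
variables $p_1,\dots,p_m$.

Under any valuation on $F$, two points agree on these variables; say they are $N-1$
and $N$. Let $I_i=[2i,2i+1]$ for $i\le N-2$, let $I_{N-1}=I_N$ be the rest of $\R$,
and give the points of $I_i$ the values that $p_1,\dots,p_m$ have at $i$. A point
of $I_i$ is far from some point of each $I_j$ with $j\ne i$, and every point far
from it lies in such an $I_j$. So $\{(x,i)\mid x\in I_i\}$ is a bisimulation, and a
formula in these variables that fails in $F$ also fails in $\R$.
\end{proof}

\subsection{The finite model property}

We keep the growing sequence of intervals from \cite[Section~5.2]{A}, but name its
terms by formulas. This removes the need for the Jankov--Fine theorem and for the
study of p-morphic images of $\R$.

\begin{theorem}
$L$ lacks the finite model property.
\end{theorem}

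\begin{proof}
For non-empty bounded $A\subseteq\R$ we have
$\neg\Di A=\{x\mid\sup A-1\le x\le\inf A+1\}$. A set with $A=\neg\Di A$ is
non-empty and bounded, so such sets are exactly the closed intervals of length~1.
Let $\theta$ be
\[
\Box^2(p\leftrightarrow\neg\Di p)\wedge\Box^2(q\leftrightarrow\neg\Di q)\wedge
\Di^2(p\wedge\neg q)\wedge\Di^2(p\wedge q\wedge r)\wedge
\Di^2(p\wedge q\wedge\neg r).
\]
Then $\theta$ is satisfiable in $\R$, and whenever it holds we have, up to an
isometry, $p=[0,1]$ and $q=[t,t+1]$ with $0<t<1$. Define
\[
\sigma_0=p,\qquad\sigma_1=p\vee q,\qquad
\sigma_{k+2}=\sigma_{k+1}\vee\neg\Di(\sigma_{k+1}\wedge\neg\sigma_k).
\]
Let $s_0,s_1,s_2,\dots$ be the increasing sequence $1,1+t,2,2+t,\dots$. Since
$\neg\Di(s_k,s_{k+1}]=[s_{k+1}-1,s_{k+2}]$, induction gives $\sigma_k=[0,s_k]$.
Hence $\theta\to\Di^2(\sigma_{k+1}\wedge\neg\sigma_k)$ belongs to $L$ for every
$k$. In any frame for $L$, a valuation satisfying $\theta$ therefore makes the
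$\sigma_k$ a strictly increasing chain of sets, so the frame is infinite. Thus
$\neg\theta$ is valid in all finite frames for $L$, but is not in $L$.
\end{proof}

\section{Conclusions}

We have obtained (A), (B) and (C) in full, with the infinite anti-chain in (A)
strengthened to the whole family. The comparisons are as follows.

\begin{center}
\begin{tabular}{lll}
\hline
modality & logics of $\R,\R^2,\R^3,\dots$ & logics of $\Q$ and $\R$\\
\hline
farness & none contained in a later one & proper inclusion\\
nearness & strictly decreasing chain & proper inclusion\\
constant distance & anti-chain & equal\\
\hline
\end{tabular}
\end{center}

The order is now known completely for nearness and for constant distance. For
farness, our arguments do not decide whether $\Logg(\R^m)\subseteq\Logg(\R^n)$ can
hold with $n<m$, so Problem~1 of \cite{A} is not settled here.

\end{document}
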